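\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Rk}[Lemma]{Remark}
\newtheorem{Thm}{Theorem}

\def\R{{\mathbb R}}
\def\ep{\varepsilon}
\def\Omb{\overline{\Omega}}
\def\cC{{\mathcal C}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Generic convergence for reaction-diffusion equations in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $u_t=\Delta u+f(u)$ in $\R^N$, or in an unbounded convex domain with the Neumann boundary condition, where $f$ is dissipative and has simple zeros. The initial data are bounded and continuous, and nothing is assumed about their behavior at infinity. We ask whether typical solutions converge as $t\to+\infty$, as they do in bounded domains by the theory of monotone dynamical systems.

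We first prove that the answer is yes, in every dimension, if the one-dimensional equation has no monotone standing wave, which is a generic condition on $f$. The solution then converges locally uniformly to a stable zero of $f$ for an open and dense set of initial data, and each line of data $u_0+\lambda$, $\lambda\in\R$, contains only finitely many exceptions. In $\R^N$ the condition on $f$ is also necessary. We then show that, for the same nonlinearities, the theorem of Casten, Holland and Matano holds in unbounded convex domains: every bounded stable steady state is constant. This Liouville type theorem is the starting point of the proof of convergence.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

This paper is about the large-time behavior of the solutions of
\begin{equation}\label{E}
\left\{
\begin{array}{ll}
u_t=\Delta u+f(u),\ \ & t>0,\ x\in\Omega,\\[3pt]
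\partial_\nu u=0, & t>0,\ x\in\partial\Omega,\\[3pt]
u(0,x)=u_0(x), & x\in\Omega.
\end{array}\right.
\end{equation}
The initial datum belongs to the space $X$ of bounded continuous functions on $\Omb$, endowed with the supremum norm. The nonlinearity satisfies
\begin{equation}\label{f}
f\in C^2(\R),\qquad f'(s)\neq0\ \hbox{ whenever } f(s)=0,\qquad sf(s)<0\ \hbox{ for large } |s|,
\end{equation}
and the domain satisfies
\begin{equation}\label{Om}
\Omega\subset\R^N\ (N\geq1)\ \hbox{ is open, convex and uniformly smooth},\qquad 0\in\Omega.
\end{equation}
Uniform smoothness means that, in balls of a fixed radius centered on $\partial\Omega$, the set $\Omega$ is the subgraph, in suitable coordinates, of a smooth function whose derivatives are bounded independently of the center. The outward unit normal is denoted by $\nu$. The main example is $\Omega=\R^N$, in which case the boundary condition is dropped. Half-spaces, cylinders and interiors of paraboloids are other examples.

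Under these assumptions every solution is global and bounded. The function $f$ has finitely many zeros, and we write
\[
Z:=\{z\in\R\mid f(z)=0,\ f'(z)<0\},\qquad m:=\#Z,\qquad F(s):=\int_0^sf(r)\,dr.
\]
The elements of $Z$ are the {\it stable zeros}. The remaining $m-1$ zeros lie between them. By a {\it standing wave} we mean a bounded solution of
\begin{equation}\label{SW}
\Phi''+f(\Phi)=0,\quad \Phi'>0\quad\hbox{in }\R.
\end{equation}
The limits $a=\Phi(-\infty)$ and $b=\Phi(+\infty)$ of a standing wave are stable zeros, and
\begin{equation}\label{balanced}
F(s)<F(a)=F(b)\quad\hbox{for } a<s<b.
\end{equation}
We call $f$ {\it unbalanced} if
\begin{equation}\label{U}
\hbox{problem \eqref{SW} has no bounded solution.}
\end{equation}
This holds as soon as $F$ takes distinct values at distinct points of $Z$. An equality $F(a)=F(b)$ is destroyed by adding a small constant to $f$, so \eqref{U} is a generic condition. For $f(u)=u(1-u)(u-\alpha)$ with $0<\alpha<1$, it says that $\alpha\neq1/2$.

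When $\Omega$ is bounded, the typical behavior of \eqref{E} is classical. By the results of Hirsch~\cite{H}, Lions~\cite{L}, Pol\'a\v cik~\cite{P89} and Smith and Thieme~\cite{ST}, most solutions converge to a steady state. By the theorem of Casten and Holland~\cite{CH} and Matano~\cite{M}, the stable steady states in a convex domain are constant.

When $\Omega$ is unbounded, this theory no longer applies. Orbits are relatively compact only for the topology of locally uniform convergence, in which order intervals have empty interior, and the energy is in general infinite. The conclusions can fail as well. On the real line, Pol\'a\v cik~\cite{P15,P16} constructed, for balanced and for unbalanced bistable nonlinearities, bounded solutions that do not even approach the set of steady states; see also~\cite{ER} and the survey~\cite{P17}. One is thus led to the following question.

\begin{quote}
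{\it For which nonlinearities does a typical bounded solution of \eqref{E} converge, locally uniformly, as $t\to+\infty$?}
\end{quote}

Pauthier and Pol\'a\v cik~\cite{PP} proved that, for $\Omega=\R$, approach to the set of steady states is generic among the initial data having limits at $\pm\infty$. They also pointed out that this genericity cannot be extended to the whole space $X$ for all $f$; see \cite[Remark~1.2~(iv)]{PP}. To our knowledge the question has remained open for arbitrary bounded data, even when $N=1$. We answer it here for $\Omega=\R^N$ within the class \eqref{f}: {\it convergence is generic if and only if $f$ is unbalanced}. The positive half of this statement holds in all domains satisfying \eqref{Om}.

The starting idea comes from the work of Berestycki, Hamel and Matano~\cite{BHM} on fronts meeting a perforated wall. Their solution is increasing in time, so its limit is a stable steady state. Stability survives translations and limits, and the Liouville type theorem of Liu, Wang, Wei and Wu~\cite{LWWW} then forces the limit to be close to a stable constant far behind the wall, uniformly in the position and in the wall. We use the same argument to show that a solution of \eqref{E} is uniformly unstable wherever it moves slowly without being close to $Z$.

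Our solutions are not monotone in time. What replaces this is monotonicity with respect to a parameter $\lambda$ in the initial datum. The derivative $\partial_\lambda u$ is positive and its integral in $\lambda$ is bounded, so it grows at most polynomially for almost every $\lambda$. For such $\lambda$ the solution cannot linger near an unstable state for more than a logarithmic time. It follows that the flux of energy is dominated by its dissipation, and a weighted energy behaves like a Lyapunov function in every dimension.

Sections~\ref{s:main1} and~\ref{s:main2} contain the main results. The first deals with the evolution problem (Theorems~\ref{th:sep}--\ref{th:balanced}) and the second with stable steady states (Theorem~\ref{th:Liouville}). We prove Theorem~\ref{th:Liouville} in Section~\ref{s:Liouville}. Section~\ref{s:dichotomy} is the heart of the paper and gives the proof of the dichotomy between convergence and instability (Theorem~\ref{th:dich}). Theorems~\ref{th:sep} and~\ref{th:generic} are deduced from it in Section~\ref{s:generic}. Section~\ref{s:balanced} treats balanced nonlinearities.

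\section{Main results 1: generic convergence}\label{s:main1}

In what follows, convergence as $t\to+\infty$ always means locally uniform convergence in $\Omb$. We shall perturb initial data by functions $h$ such that
\begin{equation}\label{h}
h\in X,\qquad h(x)\geq c_0(1+|x|)^{-K}\ \hbox{ in }\Omb\quad\hbox{for some } c_0>0,\ K\geq0.
\end{equation}
The simplest choice is $h\equiv1$.

\subsection{Unbalanced nonlinearities}

Our first theorem says that two strictly ordered solutions are eventually separated by a stable constant. It plays the role that Hirsch's limit set dichotomy~\cite{H} plays in bounded domains.

\begin{Thm}[Separation]\label{th:sep}
Assume \eqref{f}, \eqref{Om} and \eqref{U}. Let $u^-$ and $u^+$ be solutions of \eqref{E} with initial data $u_0^-,u_0^+\in X$ such that $h=u_0^+-u_0^-$ satisfies \eqref{h}. Then there is $z\in Z$ such that, for every nonempty compact set $S\subset\Omb$,
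\[
\limsup_{t\to+\infty}\,\max_{S}u^-(t,\cdot)\ \leq\ z\ \leq\ \liminf_{t\to+\infty}\,\min_{S}u^+(t,\cdot).
\]
\end{Thm}

\begin{Thm}[Generic convergence]\label{th:generic}
Assume \eqref{f}, \eqref{Om} and \eqref{U}.
\begin{itemize}
\item[{\rm (i)}] Let $u_0\in X$ and let $h$ satisfy \eqref{h}. For all $\lambda\in\R$, with at most $m-1$ exceptions, the solution with initial datum $u_0+\lambda h$ converges to a stable zero of $f$.
\item[{\rm (ii)}] The set of initial data whose solution converges to a stable zero of $f$ contains an open and dense subset of $X$.
\end{itemize}
\end{Thm}

The bound $m-1$ is attained for $u_0\equiv0$ and $h\equiv1$. Since $h$ may decay polynomially, every bounded solution can be made convergent by a perturbation of its initial datum that is arbitrarily small in $L^1\cap L^\infty$. In particular, the non-convergent solutions of unbalanced equations found in~\cite{P15,P16} are necessarily exceptional.

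Let us compare these results with earlier ones. Convergence, or approach to the set of steady states, is known under assumptions on the data at infinity: compact support~\cite{DM,DP}, limits at $\pm\infty$ on the line~\cite{PP}, or radial symmetry with a stable limit~\cite{Prad}. For bistable $f$, sharp thresholds between extinction and propagation along monotone families of localized data are obtained in~\cite{Z,DM,P11,MZ}; see also~\cite{P16}. Those threshold results allow compactly supported differences and describe the threshold solution, which we do not do. For arbitrary bounded data, the closest result is due to Gallay and Slijep\v cevi\'c~\cite{GS1,GS2}. They prove that, if $N\leq2$, every bounded solution approaches the set of steady states in the sense of time averages. Their method gives no such conclusion when $N\geq3$. Theorem~\ref{th:generic} concerns typical solutions only, but it yields true convergence, to a constant, in every dimension.

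Both theorems follow from a property of individual solutions. Given a solution $u$ of \eqref{E}, consider the linearized problem
\begin{equation}\label{lin}
w_t=\Delta w+f'(u)w\ \hbox{ in }\Omega,\qquad \partial_\nu w=0\ \hbox{ on }\partial\Omega,\qquad w(0,\cdot)=h.
\end{equation}

\begin{Thm}[Convergence or instability]\label{th:dich}
Assume \eqref{f}, \eqref{Om}, \eqref{U} and \eqref{h}. Let $u$ be a solution of \eqref{E} and let $w$ solve \eqref{lin}. If there are constants $C,P>0$ such that
\begin{equation}\label{poly}
w(t,x)\leq C(1+t+|x|)^P\quad\hbox{for all } t\geq1,\ x\in\Omb,
\end{equation}
then $u$ converges to a stable zero of $f$.
\end{Thm}

\subsection{Balanced nonlinearities}

The next theorem shows that \eqref{U} cannot be relaxed. For a balanced bistable $f$, oscillating solutions of this kind go back to~\cite{ER,P15}, and their robustness is noted in~\cite{PP}. We include a short proof covering every $f$ in the class \eqref{f}.

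\begin{Thm}[Open sets of oscillating solutions]\label{th:balanced}
Assume \eqref{f}, and let $\Omega=\R^N$. Suppose that there is a standing wave with limits $a<b$. Then there is an open ball in $X$ such that every solution starting in this ball satisfies
\[
\liminf_{t\to+\infty}u(t,0)\leq a<b\leq\limsup_{t\to+\infty}u(t,0).
\]
\end{Thm}

Thus, for $\Omega=\R^N$ and $f$ as in \eqref{f}, the data with a convergent solution are dense in $X$ if and only if $f$ is unbalanced.

\section{Main results 2: stable steady states}\label{s:main2}

We now turn to the stationary problem
\begin{equation}\label{S}
\Delta v+f(v)=0\ \hbox{ in }\Omega,\qquad \partial_\nu v=0\ \hbox{ on }\partial\Omega.
\end{equation}

\begin{Def}\label{def:stable}
A bounded solution $v$ of \eqref{S} is stable if
\[
\int_\Omega\big(|\nabla\psi|^2-f'(v)\psi^2\big)\,dx\geq0\quad\hbox{for all }\psi\in C^1_c(\R^N).
\]
\end{Def}

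The test functions need not vanish on $\partial\Omega$, and no strict positivity is required.

\begin{Thm}[Liouville type theorem in convex domains]\label{th:Liouville}
Assume \eqref{f}, \eqref{Om} and \eqref{U}. Then every bounded stable solution of \eqref{S} is a constant belonging to $Z$.
\end{Thm}

For bounded $\Omega$ this is contained in~\cite{CH,M}, and for $\Omega=\R^N$ it is contained in~\cite{LWWW}. Whether the theorem of Casten, Holland and Matano extends to unbounded convex domains was investigated by Nordmann~\cite{N}. For general $f$, he proved that it does for strictly stable solutions. For merely stable solutions he needed the growth condition $|\Omega\cap B_R|=O(R^2)$, with an additional assumption in straight cylinders. Theorem~\ref{th:Liouville} removes the growth condition for unbalanced nonlinearities with simple zeros. Condition \eqref{U} is necessary in $\R^N$ and in cylinders, where a standing wave is a nonconstant stable solution.

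\begin{Rk}\label{rk:nonconvex}
Convexity cannot simply be dropped from Theorems~\ref{th:generic} and~\ref{th:Liouville}. Domains with narrow passages carry nonconstant stable steady states~\cite{M,BHM}. We make no claim about generic convergence to nonconstant states in such domains, nor about nonlinearities with multiple zeros.
\end{Rk}

\section{Proof of the Liouville type theorem}\label{s:Liouville}

\subsection{Notation and standard facts}\label{ss:standard}

We write $B_r(x)$ for the open ball of radius $r$ and center $x$, $B_r=B_r(0)$, and
\[
\langle x\rangle:=\sqrt{1+|x|^2},\qquad \varphi_\ep(x):=e^{-\ep\langle x\rangle},\qquad
Q_r(t,x):=[t-r,t]\times\big(\Omb\cap\overline{B_r(x)}\big).
\]
For $0<\ep\leq1$ we have $|\nabla\varphi_\ep|\leq\ep\varphi_\ep$, $\varphi_\ep(x)\leq e^{\ep|x-y|}\varphi_\ep(y)$ and $\int_\Omega\varphi_\ep\leq C\ep^{-N}$.

Fix $\delta_0\in(0,1)$ and $\kappa>0$ such that the intervals $[z-\delta_0,z+\delta_0]$, $z\in Z$, are disjoint and $f'\leq-\kappa$ on each of them. The set of {\it intermediate values} is
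\[
\cC:=\{s\in\R\mid \dist(s,Z)\geq\delta_0\}.
\]
Note that $f'(s)>0$ implies $s\in\cC$. All solutions under consideration will take values in a fixed interval $[-M,M]$, and we put $L:=\max_{[-M,M]}(|f'|+|f''|)$. The letters $C,c$ denote positive constants that may change from line to line.

We use the following standard facts; see~\cite{Li} for the parabolic estimates.

\begin{itemize}
\item[(F1)] {\it Regularity.} For a solution of \eqref{E} with $|u|\leq M$, the functions $u_t$, $\nabla u$, $D^2u$ and $\nabla u_t$ are bounded and uniformly H\"older continuous on $[1,\infty)\times\Omb$. The bounds depend only on $\Omega$, $f$ and $M$. This applies in particular to bounded solutions of \eqref{S}.

\item[(F2)] {\it Compactness.} If $x_n\in\Omb$, a subsequence of the domains $\Omega-x_n$ converges locally smoothly to a convex, uniformly smooth domain $\Omega_\infty$ with $0\in\overline{\Omega_\infty}$. Functions on $\Omb-x_n$ that are locally bounded in $C^{2,\theta}$ have a subsequence converging locally in $C^2$, up to the boundary.

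\item[(F3)] {\it Harnack inequality.} For each $\rho\geq1$ there is $c_\rho>0$ such that every positive solution of $w_t=\Delta w+q(t,x)w$ in $(0,\infty)\times\Omega$, with $|q|\leq L$ and the Neumann condition, satisfies
\[
w(t,x)\geq c_\rho\,w(s,y)\quad\hbox{if}\ \ s\geq1,\ \ 1\leq t-s\leq\rho,\ \ x,y\in\Omb,\ \ |x-y|\leq\rho.
\]

\item[(F4)] {\it Geometry.} For $x\in\Omb$ and $y\in\partial\Omega$ we have $(y-x)\cdot\nu(y)\geq0$. The set $\Omb\cap\overline{B_r(x)}$ is connected, and its measure is at least $cr^N$ if $r\leq1$. If $v\in C^2(\Omb)$ and $\partial_\nu v=0$, then $\partial_\nu|\nabla v|^2\leq0$ on $\partial\Omega$; see~\cite{CH,M}.
\end{itemize}

\subsection{Proof of Theorem~\ref{th:Liouville}}

We divide $\nabla v$ by a positive solution of the linearized equation, as in the works on De Giorgi's conjecture~\cite{BCN,AC}. We then follow the idea of~\cite{LWWW}, which is to use the polynomial growth of the volume to find translates of $v$ with a one-dimensional limit.

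\begin{proof}[Proof of Theorem~\ref{th:Liouville}]
Let $v$ be a bounded stable solution. If $v$ is constant, then $f(v)=0$. Testing Definition~\ref{def:stable} with truncations of $\varphi_\ep$ and letting $\ep\to0$ gives $f'(v)\leq0$, so that $v\in Z$. Suppose from now on that $v$ is not constant, and set $G:=\{x\in\Omega\mid v(x)\in\cC\}$.

\medskip\noindent{\bf 1. The gradient is controlled by the set $G$.}
We multiply the identity $\frac12\Delta|\nabla v|^2=|D^2v|^2-f'(v)|\nabla v|^2$ by $\varphi_\ep$ and integrate. By (F4) the boundary term is nonpositive, hence
\[
\int_\Omega\big(|D^2v|^2-f'(v)|\nabla v|^2\big)\varphi_\ep\leq\ep\int_\Omega|\nabla v||D^2v|\varphi_\ep
\leq\int_\Omega\Big(|D^2v|^2+\frac{\ep^2}{4}|\nabla v|^2\Big)\varphi_\ep.
\]
Outside $G$ we have $-f'(v)\geq\kappa$, and $\nabla v$ is bounded. Therefore
\begin{equation}\label{gradG}
0<\int_\Omega|\nabla v|^2\varphi_\ep\leq C\int_G\varphi_\ep\quad\hbox{whenever } \ep^2\leq\min(\kappa,1),
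\end{equation}
with $C$ independent of $\ep$.

\medskip\noindent{\bf 2. A consequence of stability.}
There exist $\mu\geq0$ and $\chi\in C^2(\Omb)$ such that
\[
\chi>0\ \hbox{ in }\Omb,\qquad \Delta\chi+f'(v)\chi+\mu\chi=0\ \hbox{ in }\Omega,\qquad\partial_\nu\chi=0\ \hbox{ on }\partial\Omega.
\]
Indeed, consider the principal eigenvalue of $-\Delta-f'(v)$ in $\Omega\cap B_n$, with the Neumann condition on $\partial\Omega$ and the Dirichlet condition on $\partial B_n$. It is nonnegative by stability and nonincreasing in $n$. We let $\mu$ be its limit, and we obtain $\chi$ from the eigenfunctions normalized at the origin, using the elliptic Harnack inequality and Schauder estimates.

The vector field $\sigma:=\nabla v/\chi$ satisfies
\[
{\rm div}\,(\chi^2\nabla\sigma_i)=\mu\chi^2\sigma_i\ \hbox{ in }\Omega,\qquad
\sum_{i=1}^N\chi^2\sigma_i\,\partial_\nu\sigma_i=\frac12\,\partial_\nu|\nabla v|^2\leq0\ \hbox{ on }\partial\Omega.
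\]
Multiply the equation by $\sigma_i\eta^2$ with $\eta\in C_c^1(\R^N)$, sum over $i$ and integrate. With $g:=\chi^2|\nabla\sigma|^2$, the Cauchy--Schwarz inequality gives $\int_\Omega g\eta^2\leq4\int_\Omega|\nabla v|^2|\nabla\eta|^2$. By truncation and Fatou's lemma we may take $\eta=\sqrt{\varphi_\ep}$. Together with \eqref{gradG} this yields
\begin{equation}\label{defect}
\int_\Omega g\,\varphi_\ep\leq C\ep^2\int_G\varphi_\ep.
\end{equation}

\medskip\noindent{\bf 3. Choice of translations.}
Let $n$ be a large integer and $\ep=n^{-N}$, so that $\ep n\leq1$. By Fubini's theorem and \eqref{defect},
\[
\int_G\varphi_\ep(x)\Big(\int_{\Omega\cap B_n(x)}g\Big)dx\leq Cn^N\int_\Omega g\,\varphi_\ep\leq Cn^{-N}\int_G\varphi_\ep.
\]
Hence there is $x_n\in G$ with $\int_{\Omega\cap B_n(x_n)}g\leq Cn^{-N}$.

By (F2) and the elliptic Harnack inequality, along a subsequence, $v(x_n+\cdot)$ and $\chi(x_n+\cdot)/\chi(x_n)$ converge locally in $C^2$ to functions $v_\infty$ and $\chi_\infty$ on a limit domain $\Omega_\infty$. The function $v_\infty$ is a bounded stable solution of \eqref{S} in $\Omega_\infty$ with $v_\infty(0)\in\cC$, and $\chi_\infty>0$ in $\overline{\Omega_\infty}$. The function $g$ is unchanged when $\chi$ is multiplied by a constant. The choice of $x_n$ therefore implies
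\[
\nabla v_\infty=\chi_\infty\,\xi\quad\hbox{for some constant vector }\xi\in\R^N.
\]

\medskip\noindent{\bf 4. Conclusion.}
If $\xi=0$, then $v_\infty$ is a stable constant solution. It thus belongs to $Z$, which contradicts $v_\infty(0)\in\cC$. If $\xi\neq0$, the boundary condition gives $\xi\cdot\nu=0$ on $\partial\Omega_\infty$. A convex domain is the intersection of its supporting half-spaces, so $\Omega_\infty$ is invariant under translations in the direction $\xi$. Since $\nabla v_\infty$ is a positive multiple of $\xi$ at every point of the convex set $\Omega_\infty$, we have $v_\infty(x)=\Phi(x\cdot\xi/|\xi|)$ with $\Phi'>0$ in $\R$. Then $\Phi$ is a standing wave, contrary to \eqref{U}. The theorem follows.
\end{proof}

\section{Proof of the dichotomy theorem}\label{s:dichotomy}

In this section we prove Theorem~\ref{th:dich}. We assume \eqref{f}, \eqref{Om}, \eqref{U} and \eqref{h}, and we let $u$ be a solution with $|u|\leq M$. The solution $w$ of \eqref{lin} is positive.

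\subsection{Uniform instability}

The first lemma is obtained by the translation argument of \cite[Theorem~2]{BHM}.

\begin{Lemma}\label{lem:unstable}
There exist $R\geq1$ and $\gamma>0$ with the following property. Let $t\geq1$ and $x\in\Omb$ be such that $u(t,x)\in\cC$ and $|u_t(t,\cdot)|\leq\gamma$ in $\Omega\cap B_R(x)$. Then there is $\psi\in C_c^1(B_R(x))$ with
\begin{equation}\label{neg}
\int_\Omega\psi^2=1,\qquad\int_\Omega\big(|\nabla\psi|^2-f'(u(t,\cdot))\psi^2\big)\leq-2\gamma.
\end{equation}
\end{Lemma}

\begin{proof}
Otherwise the statement fails for $R=n$ and $\gamma=1/n$ at some point $(t_n,x_n)$, for every $n$. By (F1) and (F2), a subsequence of $u(t_n,x_n+\cdot)$ converges locally in $C^2$ to a function $v$ on a limit domain $\Omega_\infty$. Since $u_t(t_n,x_n+\cdot)\to0$ locally uniformly, $v$ is a bounded solution of \eqref{S} in $\Omega_\infty$, and $v(0)\in\cC$. For fixed $\psi\in C_c^1(\R^N)$ and large $n$ we have
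\[
\int_{\Omega-x_n}\big(|\nabla\psi|^2-f'(u(t_n,x_n+\cdot))\psi^2\big)\geq-\frac2n\int_{\Omega-x_n}\psi^2,
\]
so $v$ is stable. Theorem~\ref{th:Liouville}, applied to a translate of $\Omega_\infty$, shows that $v$ is a constant in $Z$. This contradicts $v(0)\in\cC$.
\end{proof}

With $R$ and $\gamma$ as above, and $c_{2R}$ as in (F3), we fix $\tau\geq\max(R,2)$ and then $\delta>0$ such that
\begin{equation}\label{tau}
c_{2R}^2\,e^{\gamma(\tau-2)}\geq2,\qquad\delta\leq\gamma,\qquad L\tau\delta\leq\gamma.
\end{equation}
We call a point $(t,x)\in[1,\infty)\times\Omb$ {\it intermediate} if $u(t,x)\in\cC$, and {\it active} if $|u_t(t,x)|\geq\delta$. The next lemma says that, in the absence of active points, an intermediate point has an intermediate predecessor at which $w$ is at most half as large.

\begin{Lemma}\label{lem:double}
Let $(t,x)$ be an intermediate point with $t\geq\tau+1$, and suppose that $Q_\tau(t,x)$ contains no active point. Then there is $x'\in\Omb\cap B_R(x)$ such that $(t-\tau,x')$ is intermediate and
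\[
w(t+1,x)\geq2\,w(t-\tau+1,x').
\]
\end{Lemma}

\begin{proof}
Let $\psi$ be given by Lemma~\ref{lem:unstable}. For $s\in[t-\tau,t]$ we have $|f'(u(s,\cdot))-f'(u(t,\cdot))|\leq L\tau\delta\leq\gamma$ in $\Omega\cap B_R(x)$. Hence
\begin{equation}\label{neg2}
\int_\Omega\big(f'(u(s,\cdot))\psi^2-|\nabla\psi|^2\big)\geq\gamma\quad\hbox{for all } s\in[t-\tau,t].
\end{equation}
Taking $s=t-\tau$, we find $x'\in\Omega\cap B_R(x)$ with $f'(u(t-\tau,x'))>0$. The point $(t-\tau,x')$ is intermediate.

For $s\in[t-\tau,t]$, an integration by parts and \eqref{neg2} give
\[
\frac{d}{ds}\int_\Omega\psi^2\log w=\int_\Omega\Big(\psi^2\frac{|\nabla w|^2}{w^2}-2\psi\nabla\psi\cdot\frac{\nabla w}{w}+f'(u)\psi^2\Big)\geq\gamma.
\]
By (F3), $w(t-\tau+2,\cdot)\geq c_{2R}\,w(t-\tau+1,x')$ in $\Omega\cap B_R(x)$. Integrating from $t-\tau+2$ to $t$ and using $\int_\Omega\psi^2=1$, we find $y\in\Omb\cap B_R(x)$ with
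\[
w(t,y)\geq c_{2R}\,e^{\gamma(\tau-2)}\,w(t-\tau+1,x').
\]
Finally $w(t+1,x)\geq c_{2R}\,w(t,y)$ by (F3), and \eqref{tau} gives the result.
\end{proof}

\subsection{A pointwise bound in terms of the dissipation}

From now on we assume \eqref{poly}. We let $T$ be a large parameter and set
\[
\ell=\ell(T):=(\log T)^2.
\]
Constants may depend on $u$ and $h$, but not on $T$.

\begin{Lemma}\label{lem:active}
If $T$ is large enough, then for every intermediate point $(t,x)$ with $T/2\leq t\leq4T$ and $|x|\leq2T$, the cylinder $Q_\ell(t,x)$ contains an active point.
\end{Lemma}

\begin{proof}
We first derive two lower bounds for $w$. Let $A$ be a large constant, depending on $L$, $K$ and $N$. By (F4) and $0\in\Omega$, the function $e^{-As}\langle y\rangle^{-K}$ is a subsolution, and $e^{As+\langle y\rangle}$ is a supersolution, of the linear equation and boundary condition in \eqref{lin}. By \eqref{h} and the comparison principle,
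\begin{equation}\label{low1}
w(s,y)\geq c\,e^{-As}\langle y\rangle^{-K}\quad\hbox{for } s\geq0,\ y\in\Omb.
\end{equation}
The function $u_t$ solves the same linear equation and boundary condition as $w$, and it is bounded for $s\geq1$. We claim that, for some $C_1$ independent of $T$,
\begin{equation}\label{low2}
|u_t(s,y)|\leq C_1T^{2K}w(s,y)+C_1e^{As+\langle y\rangle-T^2}\quad\hbox{for } s\geq1,\ y\in\Omb.
\end{equation}
At $s=1$, the first term on the right dominates $|u_t|$ where $\langle y\rangle\leq T^2$, by \eqref{low1}, and the second one does so elsewhere. The comparison principle extends the inequality to all $s\geq1$.

Now set $(t_0,x_0)=(t,x)$. As long as $t_i\geq\tau+1$ and $Q_\tau(t_i,x_i)$ contains no active point, Lemma~\ref{lem:double} provides an intermediate point $(t_{i+1},x_{i+1})$ with $t_{i+1}=t_i-\tau$ and $|x_{i+1}-x_i|\leq R\leq\tau$. The construction stops at some index $n\geq0$ with $n\tau\leq4T$. We have $|x_n|\leq6T$ and
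\begin{equation}\label{chain}
w(t+1,x)\geq2^n\,w(t_n+1,x_n).
\end{equation}

We claim that $w(t_n+1,x_n)\geq cT^{-2K}$. If $t_n<\tau+1$, this follows from \eqref{low1}. Otherwise $Q_\tau(t_n,x_n)$ contains an active point $(s,y)$. Since $s\leq4T$ and $|y|\leq6T+\tau$, the last term in \eqref{low2} is less than $\delta/2$ for large $T$. Thus $w(s,y)\geq cT^{-2K}$, and the claim follows from (F3) with $\rho=\tau+1$.

The claim, \eqref{chain} and \eqref{poly} give $2^n\leq CT^{P+2K}$, that is, $n\leq C\log T$. For large $T$ we then have $t_n\geq T/2-n\tau\geq\tau+1$. So the construction stopped because $Q_\tau(t_n,x_n)$ contains an active point. This cylinder lies in $Q_{(n+1)\tau}(t,x)$, and $(n+1)\tau\leq\ell$ for large $T$.
\end{proof}

\begin{Prop}\label{prop:pointwise}
There are $\beta>0$ and $C>0$ such that, if $T$ is large, $T\leq t\leq4T$, $x\in\Omb$ and $|x|\leq T$, then
\begin{equation}\label{key}
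\dist(u(t,x),Z)+|\nabla u(t,x)|+|u_t(t,x)|\leq Ce^{-\beta\ell}+C\iint_{Q_{3\ell}(t,x)}u_t^2.
\end{equation}
\end{Prop}

\begin{proof}
Suppose first that $Q_\ell(t,x)$ contains an intermediate point. By Lemma~\ref{lem:active}, $Q_{2\ell}(t,x)$ contains an active point $(s,y)$. The uniform continuity of $u_t$ and (F4) give $\iint_{Q_1(s,y)}u_t^2\geq c$. As $Q_1(s,y)\subset Q_{3\ell}(t,x)$ and the left-hand side of \eqref{key} is bounded, \eqref{key} holds.

Suppose next that $Q_\ell(t,x)$ contains no intermediate point. This set is connected, so there is a single $z\in Z$ such that $|u-z|<\delta_0$ on it. There $u-z$ solves a linear equation $(u-z)_t=\Delta(u-z)+q\,(u-z)$, where $q\leq-\kappa$ is bounded and uniformly H\"older continuous. Choose $\beta\in(0,1)$ with $(N+1)\beta\leq\kappa$, and set
\[
p(s,y):=e^{-\kappa(s-t+\ell)}+e^{\beta(\langle y-x\rangle-\ell)}.
\]
Then $p_s-\Delta p+\kappa p\geq0$, and $\partial_\nu p\geq0$ on $\partial\Omega$ by (F4). Moreover $p\geq1$ when $s=t-\ell$ or $|y-x|=\ell$. The maximum principle gives $|u-z|\leq p$ in $Q_\ell(t,x)$, hence $|u-z|\leq Ce^{-\beta\ell}$ in $Q_1(t,x)$. Local Schauder estimates give the same bound for $\nabla u(t,x)$ and $u_t(t,x)$.
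\end{proof}

\subsection{Proof of Theorem~\ref{th:dich}}

We use the local energy balance, as in~\cite{GS1,GS2}. In those papers the energy flux is bounded by the square root of the dissipation, which is the source of the restriction $N\leq2$. Proposition~\ref{prop:pointwise} bounds it by the dissipation itself, up to logarithmic factors.

\begin{proof}[Proof of Theorem~\ref{th:dich}]
For each large integer $j$ we set
\[
T=T_j:=2^j,\qquad\ell=\ell_j:=(\log T_j)^2,\qquad\ep=\ep_j:=\ell_j^{-N-2},\qquad\varphi:=\varphi_{\ep_j},
\]
\[
E_j(t):=\int_\Omega\Big(\frac{|\nabla u|^2}{2}-F(u)\Big)\varphi\,dx,\qquad D_j(s_1,s_2):=\int_{s_1}^{s_2}\!\!\int_\Omega u_t^2\,\varphi\,dx\,dt.
\]
Note that $\ell$ and $1/\ep$ are powers of $\log T$, while $e^{-\beta\ell}$ decays faster than every power of $T$. Below, $o(1)$ refers to the limit $j\to\infty$.

\medskip\noindent{\bf 1. An energy inequality.}
Let $T\leq s_1\leq s_2\leq4T$. From $E_j'=-\int_\Omega u_t^2\varphi-\int_\Omega u_t\nabla u\cdot\nabla\varphi$ and the bound on $\nabla u$ we get
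\begin{equation}\label{en0}
E_j(s_2)+D_j(s_1,s_2)\leq E_j(s_1)+C\ep\int_{s_1}^{s_2}\!\!\int_\Omega|u_t|\,\varphi.
\end{equation}
The part of the last integral where $|x|>T$ is at most $CT\ep^{-N}e^{-\ep T/2}=o(1)$. Where $|x|\leq T$ we use \eqref{key}. Its first term contributes at most $CT\ep^{-N}e^{-\beta\ell}=o(1)$. For the second term, a given point $(s,y)$ belongs to $Q_{3\ell}(t,x)$ only for a set of $(t,x)$ of measure at most $C\ell^{N+1}$, and on this set $\varphi(x)\leq e^{3\ep\ell}\varphi(y)\leq C\varphi(y)$. By Fubini's theorem, the last term of \eqref{en0} is therefore at most
\[
C\ep\,\ell^{N+1}D_j(s_1-3\ell,s_2)+o(1)=\frac{C}{\ell}\,D_j(s_1-3\ell,s_2)+o(1).
\]
For large $j$ we have $C/\ell\leq1/2$. Hence, uniformly in $T\leq s_1\leq s_2\leq4T$,
\begin{equation}\label{en}
E_j(s_2)+\frac12D_j(s_1,s_2)\leq E_j(s_1)+\frac12D_j(s_1-3\ell,s_1)+o(1).
\end{equation}

\medskip\noindent{\bf 2. Times at which the solution is almost constant.}
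By (F1), $|E_j|\leq C\ep^{-N}$ and $D_j(T-3\ell,T)\leq C\ell\ep^{-N}$. Thus \eqref{en} gives $D_j(T,2T)\leq C\ell\ep^{-N}$. The interval $[T,2T]$ contains at least $T/(4\ell)$ disjoint intervals of length $3\ell$. So there is $t_j\in[T,2T]$ with
\begin{equation}\label{window}
D_j(t_j-3\ell,t_j)\leq C\ell^2\ep^{-N}T^{-1}\leq T^{-3/4}.
\end{equation}
Let $\rho_j:=(\log T)/(2\ep)$, which is less than $T$ and increases with $j$. We have $\varphi\geq cT^{-1/2}$ in $B_{\rho_j+3\ell}$. By \eqref{key} and \eqref{window}, $\dist(u(t_j,\cdot),Z)+|\nabla u(t_j,\cdot)|\leq CT^{-1/4}$ in $\Omb\cap B_{\rho_j}$. Since this set is connected, there is $\zeta_j\in Z$ such that
\begin{equation}\label{pure}
|u(t_j,\cdot)-\zeta_j|+|\nabla u(t_j,\cdot)|\leq CT_j^{-1/4}\quad\hbox{in }\Omb\cap B_{\rho_j}.
\end{equation}

\medskip\noindent{\bf 3. The dissipation tends to zero.}
Put $I_j:=\int_\Omega\varphi$, so that $c\leq I_j\leq C\ep^{-N}$. Also,
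\[
\int_{\Omega\setminus B_{\rho_j}}\varphi\leq Ce^{-\ep\rho_j/2}\ep^{-N}=CT^{-1/4}\ep^{-N}=o(1).
\]
Using \eqref{pure} for $j$ and for $j+1$, together with $\rho_{j+1}\geq\rho_j$, we obtain
\[
E_j(t_j)=-F(\zeta_j)I_j+o(1),\qquad E_j(t_{j+1})=-F(\zeta_{j+1})I_j+o(1).
\]
Since $T\leq t_j\leq t_{j+1}\leq4T$, we may apply \eqref{en} with $s_1=t_j$ and $s_2=t_{j+1}$. In view of \eqref{window},
\begin{equation}\label{step}
0\leq\frac12D_j(t_j,t_{j+1})\leq\big(F(\zeta_{j+1})-F(\zeta_j)\big)I_j+o(1).
\end{equation}
The set $F(Z)$ is finite and $I_j\geq c$. It follows from \eqref{step} that $F(\zeta_{j+1})\geq F(\zeta_j)$ for all large $j$, and hence that the sequence $F(\zeta_j)$ is eventually constant. Returning to \eqref{step} and \eqref{window}, we conclude that
\begin{equation}\label{Dzero}
D_j(t_j-3\ell_j,t_{j+1})\to0\quad\hbox{as } j\to\infty.
\end{equation}

\medskip\noindent{\bf 4. Conclusion.}
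Fix $r>0$. For large $j$ we have $\varphi\geq1/2$ in $B_{r+3\ell}$, because $\ep\ell\to0$. By \eqref{key} and \eqref{Dzero},
\[
\sup\big\{\dist(u(t,x),Z)\mid t_j\leq t\leq t_{j+1},\ x\in\Omb\cap\overline{B_r}\big\}\to0\quad\hbox{as } j\to\infty.
\]
The intervals $[t_j,t_{j+1}]$ cover a half-line, $Z$ is finite and $\Omb\cap\overline{B_r}$ is connected. By continuity, $u(t,\cdot)$ converges uniformly on this set to one element of $Z$. This element is $\lim_{t\to+\infty}u(t,0)$, so it does not depend on $r$. Theorem~\ref{th:dich} is established.
\end{proof}

\section{Proofs for generic convergence}\label{s:generic}

It remains to produce solutions for which \eqref{poly} holds. We do so by averaging along a line of ordered data. Almost-everywhere arguments along such lines have been used for monotone semiflows with compact orbits, for instance in~\cite{EHS}. The way in which monotonicity bounds a derivative for almost every parameter is also reminiscent of Struwe's monotonicity trick~\cite{St}.

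\begin{proof}[Proof of Theorem~\ref{th:sep}]
For $0\leq\lambda\leq1$, let $u^\lambda$ be the solution with initial datum $u_0^-+\lambda h$. Choose $M\geq\|u_0^\pm\|_\infty$ with $f(M)<0<f(-M)$. The comparison principle gives
\begin{equation}\label{sandwich}
-M\leq u^-\leq u^\lambda\leq u^+\leq M.
\end{equation}
The solution depends in a $C^1$ manner on $\lambda$, and $w^\lambda:=\partial_\lambda u^\lambda$ is the solution of \eqref{lin} associated with $u^\lambda$. It is positive, and
\[
\int_0^1w^\lambda(t,x)\,d\lambda=u^+(t,x)-u^-(t,x)\leq2M.
\]
The function $(1+t+|x|)^{-N-2}$ is integrable on $(0,\infty)\times\R^N$. By Tonelli's theorem, for almost every $\lambda\in(0,1)$,
\[
\int_0^\infty\!\!\int_\Omega\frac{w^\lambda(t,x)}{(1+t+|x|)^{N+2}}\,dx\,dt<\infty.
\]
Fix such a $\lambda$. By (F3) and (F4), for $t\geq1$ and $x\in\Omb$,
\[
w^\lambda(t,x)\leq C\int_{t+1}^{t+2}\!\!\int_{\Omega\cap B_1(x)}w^\lambda\leq C(1+t+|x|)^{N+2}.
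\]
By Theorem~\ref{th:dich}, $u^\lambda$ converges to some $z\in Z$. The conclusion now follows from \eqref{sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
(i) Let $u^\lambda$ now denote the solution with initial datum $u_0+\lambda h$, for $\lambda\in\R$. Suppose that there are $m$ values $\lambda_1<\dots<\lambda_m$ for which $u^\lambda$ does not converge to an element of $Z$. Choose any $\lambda_0<\lambda_1$ and $\lambda_{m+1}>\lambda_m$. For $0\leq i\leq m$, Theorem~\ref{th:sep} applied to $u^{\lambda_i}$ and $u^{\lambda_{i+1}}$ gives some $z_i\in Z$. For $1\leq i\leq m$ and every nonempty compact $S\subset\Omb$ we then have
\[
z_{i-1}\leq\liminf_{t\to+\infty}\,\min_Su^{\lambda_i}(t,\cdot)\leq\limsup_{t\to+\infty}\,\max_Su^{\lambda_i}(t,\cdot)\leq z_i.
\]
If $z_{i-1}=z_i$, then $u^{\lambda_i}$ converges to $z_i$, which is excluded. Hence $z_0<z_1<\dots<z_m$, and this is impossible since $Z$ has $m$ elements.

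(ii) Let $u_0\in X$ and $h\equiv1$. By (i) and the comparison principle, the limit $z(\lambda)\in Z$ of $u^\lambda$ is defined outside a finite set and is nondecreasing in $\lambda$. It is therefore constant on some interval $(0,\eta)$. Let $0<\lambda<\eta/2$. Every $\tilde u_0\in X$ with $\|\tilde u_0-(u_0+\lambda)\|_\infty<\lambda/2$ lies between $u_0+\lambda/2$ and $u_0+3\lambda/2$. By comparison, its solution converges to $z(\lambda)$. Thus $u_0+\lambda$ is an interior point of the set in question, and it tends to $u_0$ as $\lambda\to0$.
\end{proof}

\section{Proof for balanced nonlinearities}\label{s:balanced}

In this section $\Phi$ is a standing wave with limits $a<b$, and $\delta_1:=\delta_0/4$. For $r>0$, let $p^r$ be the solution of $p_t=p_{xx}+f(p)$ on $\R$ whose initial datum $p_0^r$ equals $a-\delta_1$ for $|x|\leq r$, equals $b-\delta_1$ for $|x|\geq r+1$, and is affine on the two remaining intervals.

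\begin{Lemma}\label{lem:collapse}
For every $r>0$, we have $\liminf_{t\to+\infty}p^r(t,0)\geq b$.
\end{Lemma}

\begin{proof}
We use the subsolution of Fife and McLeod~\cite{FM}. Let $q(t):=2\delta_1e^{-\kappa t}$ and $\xi(t):=\xi_0+C_2\int_0^tq$, and set $\underline p(t,x):=\Phi(x-\xi(t))-q(t)$. Then
\[
\underline p_t-\underline p_{xx}-f(\underline p)=-C_2\,q\,\Phi'+\kappa q+f(\Phi)-f(\Phi-q).
\]
Where $\Phi$ is within $\delta_0/2$ of $a$ or $b$, we have $f(\Phi)-f(\Phi-q)\leq-\kappa q$. Elsewhere $\Phi'$ is bounded from below by a positive constant. So $\underline p$ is a subsolution if $C_2$ is large. Also $\underline p(0,\cdot)\leq p_0^r$ if $\xi_0$ is large. Since $p^r$ is even, we obtain, with $\xi_\infty:=\xi(+\infty)<\infty$,
\[
p^r(t,x)\geq\Phi(|x|-\xi_\infty)-q(t).
\]

The function $V_0(x):=\Phi(|x|-\xi_\infty)$ is the maximum of two steady states, hence a subsolution. The solution starting from $V_0$ increases to a steady state $V$ with $V_0\leq V\leq b$. As $V(\pm\infty)=b$, we have $\frac12(V')^2+F(V)=F(b)$. If $V\not\equiv b$, its minimum $s$ lies in $(a,b)$ and satisfies $F(s)=F(b)$, contrary to \eqref{balanced}. Thus $V\equiv b$.

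Finally, let $t_n\to+\infty$. A subsequence of $p^r(t_n+\cdot,\cdot)$ converges locally uniformly to an entire solution that lies above $V_0$ at all times. Comparing from arbitrarily negative initial times, we see that this entire solution lies above $V\equiv b$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:balanced}]
We define $r_k$ and $s_k$ by induction, starting from $r_1=1$. Let $k$ be odd and let $r_k$ be given. By Lemma~\ref{lem:collapse} there is $s_k\geq k$ with $p^{r_k}(s_k,0)>b-1/k$. Solutions depend continuously on uniformly bounded data for the topology of locally uniform convergence. The inequality therefore persists if $p_0^{r_k}$ is lowered to $a-\delta_1$ far enough from the origin. By comparison, there is $r_{k+1}>r_k+2$ such that $u(s_k,0)>b-1/k$ for every solution of \eqref{E} in $\R^N$ whose initial datum satisfies
\begin{equation}\label{odd}
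u_0\geq a-\delta_1\ \hbox{ in }\R^N,\qquad u_0(x)\geq p_0^{r_k}(x_1)\ \hbox{ for }|x_1|\leq r_{k+1}.
\end{equation}
For even $k$ we exchange the roles of $a$ and $b$, by applying the same argument to $a+b-u$. This gives $s_k\geq k$ and $r_{k+1}>r_k+2$ such that $u(s_k,0)<a+1/k$ whenever
\begin{equation}\label{even}
u_0\leq b+\delta_1\ \hbox{ in }\R^N,\qquad u_0(x)\leq a+b-p_0^{r_k}(x_1)\ \hbox{ for }|x_1|\leq r_{k+1}.
\end{equation}

Let $U:[0,\infty)\to[a,b]$ be the continuous function that equals $a$ on $[0,r_1]$, is affine on each $[r_k,r_k+1]$, and equals $b$ or $a$ on $[r_k+1,r_{k+1}]$ according as $k$ is odd or even. Every $u_0\in X$ with $\sup_x|u_0(x)-U(|x_1|)|<\delta_1$ satisfies \eqref{odd} for all odd $k$ and \eqref{even} for all even $k$. Since $s_k\to+\infty$, the corresponding solution has the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} L.~Ambrosio and X.~Cabr\'e, Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi, {\it J. Amer. Math. Soc.} {\bf 13} (2000), 725--739.

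\bibitem{BCN} H.~Berestycki, L.~Caffarelli and L.~Nirenberg, Further qualitative properties for elliptic equations in unbounded domains, {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.} {\bf 25} (1997), 69--94.

\bibitem{BHM} H.~Berestycki, F.~Hamel and H.~Matano, Front propagation through a perforated wall, arXiv:2406.04688.

\bibitem{CH} R.~G.~Casten and C.~J.~Holland, Instability results for reaction diffusion equations with Neumann boundary conditions, {\it J. Differential Equations} {\bf 27} (1978), 266--273.

\bibitem{DM} Y.~Du and H.~Matano, Convergence and sharp thresholds for propagation in nonlinear diffusion problems, {\it J. Eur. Math. Soc.} {\bf 12} (2010), 279--312.

\bibitem{DP} Y.~Du and P.~Pol\'a\v cik, Locally uniform convergence to an equilibrium for nonlinear parabolic equations on $\R^N$, {\it Indiana Univ. Math. J.} {\bf 64} (2015), 787--824.

\bibitem{ER} J.-P.~Eckmann and J.~Rougemont, Coarsening by Ginzburg--Landau dynamics, {\it Comm. Math. Phys.} {\bf 199} (1998), 441--470.

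\bibitem{EHS} G.~A.~Enciso, M.~W.~Hirsch and H.~L.~Smith, Prevalent behavior of strongly order preserving semiflows, {\it J. Dynam. Differential Equations} {\bf 20} (2008), 115--132.

\bibitem{FM} P.~C.~Fife and J.~B.~McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, {\it Arch. Rational Mech. Anal.} {\bf 65} (1977), 335--361.

\bibitem{GS1} Th.~Gallay and S.~Slijep\v cevi\'c, Energy flow in formally gradient partial differential equations on unbounded domains, {\it J. Dynam. Differential Equations} {\bf 13} (2001), 757--789.

\bibitem{GS2} Th.~Gallay and S.~Slijep\v cevi\'c, Distribution of energy and convergence to equilibria in extended dissipative systems, {\it J. Dynam. Differential Equations} {\bf 27} (2015), 653--682.

\bibitem{H} M.~W.~Hirsch, Stability and convergence in strongly monotone dynamical systems, {\it J. Reine Angew. Math.} {\bf 383} (1988), 1--53.

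\bibitem{Li} G.~M.~Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{L} P.-L.~Lions, Structure of the set of steady-state solutions and asymptotic behaviour of semilinear heat equations, {\it J. Differential Equations} {\bf 53} (1984), 362--386.

\bibitem{LWWW} Y.~Liu, K.~Wang, J.~Wei and K.~Wu, On Dancer's conjecture for stable solutions with sign-changing nonlinearity, {\it Proc. Amer. Math. Soc.} {\bf 152} (2024).

\bibitem{M} H.~Matano, Asymptotic behavior and stability of solutions of semilinear diffusion equations, {\it Publ. Res. Inst. Math. Sci.} {\bf 15} (1979), 401--454.

\bibitem{MZ} C.~B.~Muratov and X.~Zhong, Threshold phenomena for symmetric-decreasing radial solutions of reaction-diffusion equations, {\it Discrete Contin. Dyn. Syst.} {\bf 37} (2017), 915--944.

\bibitem{N} S.~Nordmann, Symmetry properties of stable solutions of semilinear elliptic equations in unbounded domains, {\it Calc. Var. Partial Differential Equations} {\bf 60} (2021).

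\bibitem{PP} A.~Pauthier and P.~Pol\'a\v cik, Large-time behavior of solutions of parabolic equations on the real line with convergent initial data, {\it Nonlinearity} {\bf 31} (2018), 4423--4441; arXiv:1711.01499.

\bibitem{P89} P.~Pol\'a\v cik, Convergence in smooth strongly monotone flows defined by semilinear parabolic equations, {\it J. Differential Equations} {\bf 79} (1989), 89--110.

\bibitem{P11} P.~Pol\'a\v cik, Threshold solutions and sharp transitions for nonautonomous parabolic equations on $\R^N$, {\it Arch. Ration. Mech. Anal.} {\bf 199} (2011), 69--97.

\bibitem{P15} P.~Pol\'a\v cik, Examples of bounded solutions with nonstationary limit profiles for semilinear heat equations on $\R$, {\it J. Evol. Equ.} {\bf 15} (2015), 281--307.

\bibitem{P16} P.~Pol\'a\v cik, Threshold behavior and non-quasiconvergent solutions with localized initial data for bistable reaction-diffusion equations, {\it J. Dynam. Differential Equations} {\bf 28} (2016), 605--625.

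\bibitem{P17} P.~Pol\'a\v cik, Convergence and quasiconvergence properties of solutions of parabolic equations on the real line: an overview, in {\it Patterns of Dynamics}, Springer, 2017.

\bibitem{Prad} P.~Pol\'a\v cik, On bounded radial solutions of parabolic equations on $\R^N$: quasiconvergence for initial data with a stable limit at infinity, available on the author's web page.

\bibitem{ST} H.~L.~Smith and H.~R.~Thieme, Convergence for strongly order-preserving semiflows, {\it SIAM J. Math. Anal.} {\bf 22} (1991), 1081--1101.

\bibitem{St} M.~Struwe, The existence of surfaces of constant mean curvature with free boundaries, {\it Acta Math.} {\bf 160} (1988), 19--64.

\bibitem{Z} A.~Zlato\v s, Sharp transition between extinction and propagation of reaction, {\it J. Amer. Math. Soc.} {\bf 19} (2006), 251--263.

\end{thebibliography}

\end{document}
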